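\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\begin{titlepage}
\vspace*{2.5cm}
\begin{center}
{\LARGE\bf Reduction of the magnetic moment\\[0.2cm]
of the electron due to\\[0.3cm]
negative-curvature defects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
In the geometric theory of defects, the one-loop correction to the spin
magnetic moment of an electron is obtained for an arbitrary array of parallel
disclinations in a dielectric. For one defect of total angle $2\pi/p$ it is
proportional to $-(1-p)(5-p)$, which replaces the factor $1-p^2$ used so far.
The correction is proved to be strictly negative outside the cores of every
array of negative curvature. The enhancement predicted for a bound electron
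thus becomes a reduction.
\end{abstract}
\end{titlepage}

\baselineskip=18pt

The zero-point modes of the electromagnetic field extend over all of space, so
a particle coupled to them responds to distant boundaries. The magnetic moment
of the electron is a case in point. Near a mirror~\cite{Bar} or a dielectric
surface~\cite{Ben} it becomes
\begin{equation}
\mu\left(1+\frac{e^2}{8\pi^2}+\dots\right)+\delta\mu ,\qquad \mu=\frac{e}{2m},
\end{equation}
where $\delta\mu$ depends on the position of the electron. (We use
$\hbar=c=1$ and $e^2/4\pi\simeq1/137$.)

A conical defect also deforms these modes. In the theory of Katanaev and
Volovich~\cite{Kat}, a solid with one disclination has the same spatial metric
as a cosmic string,
\begin{equation}
ds^2=dz^2+d\rho^2+\frac{\rho^2}{p^2}\,d\varphi^2 , \label{cone}
\end{equation}
and $0<p<1$ means negative curvature. For a magnetic field along the string,
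Maki and Shiraishi~\cite{Mak} reported
\begin{equation}
\frac{\delta\mu}{\mu}=\frac{(1-p^2)\,e^2}{48\pi^2m^2\rho^2}. \label{MS}
\end{equation}
Moraes~\cite{Mor} applied this to an electron bound to a negative-curvature
disclination and concluded that its moment is enhanced. We know of no later
revision of (\ref{MS}), and of no corresponding result for several defects or
for cores of finite size.

In this note $\delta\mu$ is calculated for any array of parallel
disclinations. For one defect we find that (\ref{MS}) must be replaced by
Eq.~(\ref{single}) below, which has the opposite sign when $p<1$. We then prove
that negative curvature always gives $\delta\mu/\mu<0$, whatever the number,
positions, strengths and core profiles of the defects, Eq.~(\ref{sign}).
Finally, we return to the bound electron.

An array of disclinations along $z$ is described by
\begin{equation}
ds^2=dz^2+e^{2\Omega}|d\zeta|^2,\qquad
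\Omega(\zeta)=-\frac1{2\pi}\int\ln|\zeta-\zeta'|\,\cK\,dA' , \label{array}
\end{equation}
where $\zeta$ is a complex coordinate on the cross section $\Sigma$, $dA$ is
the area element and $\cK$ is the Gaussian curvature. We take $\cK$ smooth and
supported in a compact set, the cores, with $\int\cK\,dA<2\pi$. Then $\Sigma$
is complete and simply connected, and $e^{\Omega}\le C(1+|\zeta|)^{\alpha-1}$
for some $\alpha>1$. The medium is nonmagnetic and has a constant permittivity
$\varepsilon$. The electron is at a point $x$ outside the cores, in a weak
field $B_0\hat{\vv z}$. As in Refs.~\cite{Bar,Ben,Mak}, its distance from the
cores is large compared with $1/m$ and small compared with the wavelengths of
its own transitions.

The shift $\delta\mu$ is defined by the term $-\delta\mu\,\sigma_zB_0$ which
the defects add to the one-loop effective Hamiltonian of an electron at rest.
``At rest'' means that the kinetic momentum $\vv\pi$ is set to zero after all
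products have been ordered symmetrically. Space is flat near $x$, so we may use
Cartesian axes there, with $[\pi_x,\pi_y]=ieB_0$. The terms of the
Foldy--Wouthuysen Hamiltonian that contribute through order $m^{-3}$
are~\cite{Bar,Mak}
\begin{align}
H_0&=\frac{\vv\pi^2-e\sigma_zB_0}{2m}+V,\nonumber\\
H_I&=-\frac em\vv A\cdot\vv\pi-\frac e{2m}\vv\sigma\cdot\vv B
-\frac e{8m^2}\vv\sigma\cdot(\vv E\times\vv\pi-\vv\pi\times\vv E)
+\frac{e^3}{4m^3}\vv A^2\sigma_zB_0 . \label{FW}
\end{align}
Here $\vv A$, $\vv E$, $\vv B$ are the transverse quantized fields, and the
static potential $V$ is counted as being of the order of the kinetic energy.

Expand $\vv A=\sum(2\varepsilon\omega)^{-1/2}\vv a\,(c+c^\dagger)$ in real
orthonormal modes and put $\vv b=\nabla\times\vv a$. In $H_I$ the operator
$(2\varepsilon\omega)^{-1/2}c$ multiplies $U+i\omega W$, where
\begin{equation}
U=-\frac em\,\vv a\cdot\vv\pi-\frac e{2m}\,\vv\sigma\cdot\vv b,\qquad
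W=-\frac e{4m^2}\,(\vv\sigma\times\vv a)\cdot\vv\pi ,
\end{equation}
with $W$ symmetrized. When the energy denominator is expanded about $\omega$,
second-order perturbation theory gives for each mode
\begin{equation}
\frac1{2\varepsilon\omega}\left(-\frac{U^2}{\omega}+i[U,W]
+\frac{[U,[H_0,U]]}{2\omega^2}\right)+O(m^{-4}). \label{second}
\end{equation}
Let an arrow denote the part proportional to $\sigma_zB_0$ at $\vv\pi=0$. Then
$U^2\to0$, and the only commutators that contribute are
\begin{align*}
[\vv a\cdot\vv\pi,(\vv\sigma\times\vv a)\cdot\vv\pi]
 &\to ie\,\sigma_zB_0\,(a_x^2+a_y^2),\\
[\vv\sigma\cdot\vv b,[\sigma_zB_0,\vv\sigma\cdot\vv b]]
 &\to-4\,\sigma_zB_0\,(b_x^2+b_y^2),\\
[\vv a\cdot\vv\pi,[\vv\pi^2,\vv\sigma\cdot\vv b]]
+[\vv\sigma\cdot\vv b,[\vv\pi^2,\vv a\cdot\vv\pi]]
 &\to4e\,\sigma_zB_0\,(a_x\partial_y-a_y\partial_x)b_z .
\end{align*}
Adding the vacuum average of the last term of (\ref{FW}), we obtain
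\begin{equation}
\frac{\delta\mu}{\mu}=-\frac{e^2}{2m^2}\sum\frac1{2\varepsilon\omega}
\left[a_z^2+\frac{b_x^2+b_y^2+2(a_x\partial_y-a_y\partial_x)b_z}{\omega^2}
\right], \label{master}
\end{equation}
from which the value without defects is to be subtracted. This agrees with the
general formula that Bennett and Eberlein~\cite{Ben} derived directly from the
Dirac equation. The task is to evaluate it in the geometry (\ref{array}).

Let $\phi$ run over the real orthonormal eigenfunctions of the Laplacian on
$\Sigma$, $-\Delta\phi=k^2\phi$; sums over $\phi$ stand for spectral integrals.
A square-integrable vector field on $\Sigma$ with no divergence and no curl
corresponds to a square-integrable entire function of $\zeta$, and so vanishes.
Hence the fields $\nabla\phi/k$ and $\hat{\vv z}\times\nabla\phi/k$ form a
complete set on $\Sigma$ (compare Ref.~\cite{Fur}). The photon modes, familiar
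for a single cone~\cite{Mak,Sah}, are the standing waves formed from
\begin{equation}
\vv a_1=\frac{\hat{\vv z}\times\nabla\phi}{k}\,e^{iqz},\qquad
\vv a_2=-\frac1Q\left(k\phi\,\hat{\vv z}+\frac{iq}{k}\nabla\phi\right)e^{iqz},
\end{equation}
with $Q^2=k^2+q^2=\varepsilon\omega^2$, $\vv b_1=Q\vv a_2$ and
$\vv b_2=Q\vv a_1$. Summed over the two polarizations, $a_z^2$ gives
$k^2\phi^2/Q^2$, $b_x^2+b_y^2$ gives $(2Q^2-k^2)|\nabla\phi|^2/k^2$, and
$(a_x\partial_y-a_y\partial_x)b_z$ gives $|\nabla\phi|^2$. Therefore
\begin{equation}
\frac{\delta\mu}{\mu}=-\frac{\sqrt\varepsilon\,e^2}{2m^2}
\left(2S+\frac{S_0}{\varepsilon}+S_1\right), \label{three}
\end{equation}
where, again with the flat values subtracted,
\begin{equation}
(S,\;S_0,\;S_1)=\int\frac{dq}{2\pi}\sum_\phi
\left(\frac{|\nabla\phi|^2}{2Qk^2},\;\frac{k^2\phi^2}{2Q^3},\;
\frac{|\nabla\phi|^2}{2Q^3}\right). \label{sums}
\end{equation}

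To carry out the subtraction, define at the point $x$
\begin{equation}
h_0(t)=\sum_\phi\phi^2e^{-tk^2}-\frac1{4\pi t},\qquad
h_1(t)=\sum_\phi\frac{|\nabla\phi|^2}{k^2}e^{-tk^2}-\frac1{4\pi t}.
\end{equation}
The first sum is the scalar heat kernel. By completeness, the second is half
the trace of the heat kernel on one-forms. Since $\Sigma$ is flat near $x$,
both $h_i$ and their derivatives vanish faster than any power of $t$ as
$t\to0$. Also $h_0\to0$ as $t\to\infty$, because there is no normalizable zero
mode.

For $h_1$ we need a rate of decay. Let $\psi$ be a superposition of modes with
$k\le\Lambda\le1$ and $\|\nabla\psi\|_2=1$. Then $\|\Delta\psi\|_2$ and
$\|\Delta^2\psi\|_2$ are at most $\Lambda$, so $|\Delta\psi|\le C\Lambda$ for
$|\zeta|\le1$ by elliptic regularity. Place $x$ at $\zeta=0$. The
Cauchy--Pompeiu formula for $\partial_\zeta\psi$, averaged over the circles in
a disk of radius $\ell\ge1$, and the Schwarz inequality give
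\begin{equation}
|\nabla\psi(x)|\le\frac C\ell+C\int_{|\zeta|<\ell}\frac{|\Delta\psi|}{|\zeta|}\,dA
\le C'\left(\ell^{-1}+\Lambda\,\ell^{\alpha-1}\right).
\end{equation}
Choosing $\ell=\Lambda^{-1/\alpha}$ and maximizing over $\psi$, we get
$\sum_{k\le\Lambda}|\nabla\phi|^2/k^2=O(\Lambda^{2/\alpha})$. Thus
$h_1=O(t^{-1/\alpha})$ at large $t$.

Now insert a cutoff $e^{-\eta Q^2}$ in (\ref{sums}) and use
\[
\frac1{2Q}=\int_0^\infty\frac{e^{-tQ^2}}{\sqrt{4\pi t}}\,dt,\qquad
\frac1{2Q^3}=\int_0^\infty\frac{2t\,e^{-tQ^2}}{\sqrt{4\pi t}}\,dt .
\]
After the $q$ integration and the subtraction, the above bounds allow
$\eta\to0$. Two of the sums vanish,
\begin{equation}
S_i=-\frac1{2\pi}\int_0^\infty h_i'(t)\,dt=0\qquad(i=0,1), \label{zero}
\end{equation}
and (\ref{three}) reduces to an absolutely convergent integral, valid for every
array:
\begin{equation}
\frac{\delta\mu}{\mu}=-\frac{\sqrt\varepsilon\,e^2}{m^2}\,S,\qquad
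S=\int_0^\infty\frac{h_1(t)}{4\pi t}\,dt . \label{general}
\end{equation}

Consider first the single defect (\ref{cone}). A thin smooth core selects the
scalar modes that are bounded on the axis~\cite{All}. In complex form they are
$(p/2\pi)^{1/2}J_\nu(k\rho)e^{il\varphi}$, with $\nu=p|l|$ and measure $k\,dk$,
and for them $|\nabla\phi|^2/k^2=(p/4\pi)(J_{\nu+1}^2+J_{\nu-1}^2)$. We use the
integrals~\cite{Wat}
\begin{equation}
\int_0^\infty e^{-tk^2}J_\nu^2(k\rho)\,k\,dk=\frac{e^{-y}I_\nu(y)}{2t},\qquad
\int_0^\infty e^{-y\cosh\xi}I_\nu(y)\,dy=\frac{e^{-\nu\xi}}{\sinh\xi},
\end{equation}
where $y=\rho^2/2t$ in the first. They hold for $\nu>-1$, so in the $l=0$ term
$J_{-1}^2$ must first be written as $J_1^2$. This gives
\begin{equation}
8\pi^2\rho^2S=\int_0^\infty\Big\{p\,e^{-y}\Big[I_1+\sum_{l\ge1}
(I_{pl+1}+I_{pl-1})\Big]-1\Big\}\,dy .
\end{equation}
With a factor $e^{-y(\cosh\xi-1)}$ the integration can be done term by term,
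and
\begin{equation}
8\pi^2\rho^2S=\lim_{\xi\to0}\left[p\coth\xi\,\coth\frac{p\xi}2-p
-\frac1{\cosh\xi-1}\right]=\frac{p^2-6p+5}{6}.
\end{equation}
The correction due to one disclination is therefore
\begin{equation}
\boxed{\;\frac{\delta\mu}{\mu}
=-\frac{\sqrt\varepsilon\,(1-p)(5-p)\,e^2}{48\pi^2m^2\rho^2}\;}
\label{single}
\end{equation}
and $\varepsilon=1$ gives the result for a cosmic string. In
$(1-p)(5-p)=(p^2-1)-6(p-1)$, the first part is what a scalar field would give.
The second is the local counterpart of Kabat's contact term in the vector heat
kernel on a cone~\cite{Kab,Fur}, whose effects around cosmic strings were
studied in Ref.~\cite{KS}.

Since (\ref{single}) contradicts (\ref{MS}), we check it by the method of
images, which applies for integer $p$. For $\varepsilon=1$ the subtracted mode
sums are $\langle A_z^2\rangle=S_0$ and
$\langle\vv A^2\rangle=2S+S_0-S_1$. In flat space the equal-time correlator of
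the transverse potential at separation $\vv d$ is $d_id_j/2\pi^2d^4$. The $n$th
image is rotated by $2\pi n/p$ and has $d=2\rho\sin(\pi n/p)$ and $d_z=0$.
Hence $\langle A_z^2\rangle=0$ and
\begin{equation}
\langle\vv A^2\rangle=\frac1{8\pi^2\rho^2}\sum_{n=1}^{p-1}
\frac{\cos(2\pi n/p)}{\sin^2(\pi n/p)}
=\frac1{8\pi^2\rho^2}\left[\frac{p^2-1}3-2(p-1)\right],
\end{equation}
which is $2S$, as it should be.

Ref.~\cite{Mak} instead assigns the value $(p^2-1)/48\pi^2\rho^2$ to both
$\langle A_z^2\rangle$ and $\langle A_x^2+A_y^2\rangle$. The first of these is
derived in its appendix, but the terms in $p^2$ in fact cancel when Eq.~(39)
there is expanded. In addition, its spin--orbit term, Eq.~(31), has the sign
opposite to the one contained in (\ref{master}) and in Ref.~\cite{Ben}. The
reversal of the effect comes from the mode sums: with the correct sums, that
other sign would only multiply (\ref{single}) by three.

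We turn to a general array with $\cK\le0$, not identically zero. The modes are
now unknown, but the sign of (\ref{general}) can still be determined. Let $G_s$
be the Green function of $-\Delta+s^2$ on $\Sigma$, with $s>0$. Near $x$ it
differs from the flat one, $K_0(sr)/2\pi$, by a smooth function
$G_s^{\rm reg}$. Put
\begin{equation}
D(s)=\nabla\cdot\nabla'G_s^{\rm reg}(x,x')\big|_{x'=x}
=-\int_0^\infty e^{-s^2t}h_1'\,dt=-s^2\int_0^\infty e^{-s^2t}h_1\,dt .
\end{equation}
Up to a positive factor, this is the self-energy of a screened dipole averaged
over its orientations. Since $1/t=\int_0^\infty2s\,e^{-s^2t}ds$,
Eq.~(\ref{general}) becomes
\begin{equation}
\frac{\delta\mu}{\mu}=\frac{\sqrt\varepsilon\,e^2}{2\pi m^2}
\int_0^\infty D(s)\,\frac{ds}{s}. \label{dipole}
\end{equation}

We shall show that $D(s)<0$ for each $s$. The argument combines the level-set
method of P\'olya and Szeg\H{o}~\cite{Pol} with a winding-number bound of the
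kind used for Ginzburg--Landau vortices~\cite{San}. Curvature enters only
through the isoperimetric theorem~\cite{Wei}: on a complete simply connected
surface with $\cK\le0$, a bounded region of area $\pi R^2$ has perimeter
$L\ge2\pi R$, with equality only for a flat disk.

Take polar coordinates $(r,\theta)$ about $x$ and remove a small flat disk
$r<r_0$. Let $v$ be a smooth complex function on the rest of $\Sigma$ which
tends to zero at infinity and equals $v_0e^{i\theta}$, $v_0>0$, at $r=r_0$.
Suppose that its energy
\begin{equation}
\cE[v]=\int\left(|\nabla v|^2+s^2|v|^2\right)dA
\end{equation}
outside the disk is finite. By Sard's theorem, almost every $\tau\in(0,v_0)$ is
a regular value of $|v|$. The set $|v|=\tau$ then consists of smooth closed
curves, of total length $L(\tau)$. They bound the union of the disk and the
set $|v|>\tau$, whose area we call $\pi R(\tau)^2$. On these curves define
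\begin{equation}
F=\oint\big|\nabla|v|\big|\,dl,\qquad
P=\oint\frac{dl}{\big|\nabla|v|\big|}=-\frac{d(\pi R^2)}{d\tau}.
\end{equation}
The Schwarz inequality gives $FP\ge L^2$. Moreover, $v$ has no zeros in the
region $|v|\ge\tau$, so its phase changes by a total of $2\pi$ along the
curves, just as on the circle $r=r_0$. A second use of the Schwarz inequality
then gives $\oint|\nabla\arg v|^2\,dl/|\nabla|v||\ge4\pi^2/F$. By the coarea
formula,
\begin{equation}
\cE[v]\ge\int_0^{v_0}\left(F+\frac{4\pi^2\tau^2}{F}+s^2\tau^2P\right)d\tau .
\label{coarea}
\end{equation}

We compare this with the energy of the flat solution $K_1(sr)e^{i\theta}$,
scaled to the same boundary value. That energy is $2\pi v_0^2N(sr_0)$, where
\begin{equation}
N(y)=-\frac{yK_1'(y)}{K_1(y)}=1+\frac{yK_0(y)}{K_1(y)},\qquad
yN'=N^2-1-y^2 . \label{riccati}
\end{equation}
One has $1<N<1+y$. Also $N'>0$: otherwise (\ref{riccati}) would force $N$ to
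decrease from some point on, whereas $N\to\infty$. Let
$\Phi(\tau)=2\pi\tau^2N(sR(\tau))$. Since $v$ is square integrable, $\tau R$ is
bounded, so $\Phi\to0$ as $\tau\to0$. Since $N(sR(\tau))$ is nonincreasing, the
singular part of $d\Phi$ is nonpositive. Together with $R\ge r_0$, these facts
give
\begin{equation}
2\pi v_0^2N(sr_0)\le\int_0^{v_0}\Phi'\,d\tau,\qquad
\Phi'=4\pi\tau N-\frac{\tau^2(N^2-1)P}{R^2}+s^2\tau^2P , \label{calib}
\end{equation}
where $N=N(sR)$ in the last expression. The integrand of (\ref{coarea}) minus
$\Phi'$ equals
\[
\frac{(F-2\pi\tau N)^2}{F}
+\tau^2(N^2-1)\left(\frac P{R^2}-\frac{4\pi^2}F\right).
\]
Using $FP\ge L^2$ we arrive at
\begin{equation}
\cE[v]-2\pi v_0^2N(sr_0)\ge
\int_0^{v_0}\frac{\tau^2(N^2-1)}{R^2F}\,\left(L^2-4\pi^2R^2\right)d\tau ,
\label{key}
\end{equation}
and the integrand is nonnegative by the isoperimetric theorem.

Now apply (\ref{key}) to the field of a dipole at $x$,
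\begin{equation}
u=2\pi(\partial_1'+i\partial_2')\,G_s(\,\cdot\,,x')\big|_{x'=x}.
\end{equation}
It solves $(-\Delta+s^2)u=0$ away from $x$ and decays exponentially. Near $x$,
\begin{equation}
u=u_1(r)e^{i\theta}+\tilde u,\qquad
u_1=sK_1(sr)+\frac{2\pi D(s)}{s}\,I_1(sr), \label{local}
\end{equation}
where $\tilde u$ is smooth and has no Fourier component $e^{i\theta}$. The
coefficient of $I_1$ follows by applying $\frac12(\partial_1-i\partial_2)$ to
the regular part of $u$ at $x$; the mixed derivatives cancel because
$G_s^{\rm reg}$ is symmetric.

Choose $v=u-\chi(r)\tilde u$, where the logarithmic cutoff $\chi$ falls
smoothly from $1$ at $r=r_0$ to $0$ at $r=(r_0/s)^{1/2}$, so that
$\int|\nabla\chi|^2dA\to0$ as $r_0\to0$. Then $v_0=u_1(r_0)$. Orthogonality of
the Fourier components, followed by Green's identity, gives
\begin{equation}
\cE[v]=\cE[u]+o(1)=-2\pi r_0\,u_1(r_0)\,u_1'(r_0)+o(1).
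\end{equation}
By the Wronskian $I_1'(y)K_1(y)-I_1(y)K_1'(y)=1/y$, the left side of
(\ref{key}) is
\begin{equation}
-4\pi^2D(s)\,\frac{u_1(r_0)}{sK_1(sr_0)}+o(1)\;\longrightarrow\;-4\pi^2D(s).
\end{equation}

It remains to see that the right side stays away from zero. By unique
continuation $u$ cannot vanish on an open set, so there is a point where
$\cK<0$ and $|u|=\tau_1>0$. For small $r_0$, both $|u|$ and $|v|$ exceed
$\tau_1$ wherever they differ. The level curves with $\tau<\tau_1$ are then
those of $u$ and do not depend on $r_0$. Each of the regions they bound
contains the chosen point, so it is not flat, and $L>2\pi R$. The right side of
(\ref{key}) thus has a positive lower bound independent of $r_0$. Hence
$D(s)<0$, and (\ref{dipole}) gives
\begin{equation}
\boxed{\;\cK\le0,\ \ \cK\not\equiv0\quad\Longrightarrow\quad
\frac{\delta\mu}{\mu}<0\ \text{ at every point outside the cores.}\;}
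\label{sign}
\end{equation}

We can now return to the bound electron. For $p<1$ its electrostatic
self-energy is an attractive potential $V=-Z/\rho$~\cite{Fur1}. The ground
state used in Ref.~\cite{Mor} is $e^{-\beta\rho}$, with $\beta=2mZ$ when the
effective mass is identified with $m$. There $\rho^2$ in (\ref{MS}) is replaced
by $\langle\rho^2\rangle=3/2\beta^2$, with the result
$\delta\mu/\mu=(1-p^2)e^2\beta^2/72\pi^2m^2$. First-order perturbation theory
requires $\langle\rho^{-2}\rangle$ instead, and this is sensitive to the
distance $a$ below which (\ref{single}) fails, set by the core radius or by
$1/m$. The region $\rho>a$ contributes $4\beta^2E_1(2\beta a)$ to
$\langle\rho^{-2}\rangle$, where
$E_1(y)=\int_y^\infty e^{-t}dt/t\simeq\ln(1/y)$ for small $y$. Its contribution
to the spin moment is therefore
\begin{equation}
\frac{\delta\mu}{\mu}=-\frac{\sqrt\varepsilon\,(1-p)(5-p)\,e^2\beta^2}
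{12\pi^2m^2}\,E_1(2\beta a). \label{bound}
\end{equation}
This is the value of Ref.~\cite{Mor} multiplied by
$-6\sqrt\varepsilon\,E_1(2\beta a)(5-p)/(1+p)$. The sign does not depend on the
choice of wave function: by (\ref{sign}), the corresponding average is negative
in any state bound to any array of negative curvature.

The Zeeman splitting of a bound level also contains orbital and relativistic
terms, which are not part of $\delta\mu$. For a Dirac electron near one defect
they act in the same direction, as can be seen by the method used for atoms in
Ref.~\cite{Kar}. Let the cross section be $d\rho^2+X(\rho)^2d\varphi^2$, with
$X(0)=0$, $X'(0)=1$ and $\cK=-X''/X\le0$, so that $X'\ge1$. Put
$Y=\int_0^\rho X\,d\rho$. A state bound by a static potential $V(\rho)$, with
angular momentum $1/2$ and no motion along $z$, has radial amplitudes obeying
\begin{equation}
f'-\frac f{2X}=-(E-V+m)g,\qquad g'+\frac g{2X}=(E-V-m)f ,
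\end{equation}
with $\int(f^2+g^2)\,d\rho=1$ (see Ref.~\cite{Ger} for the cone). The magnetic
field replaces $1/2$ by $1/2-eB_0Y$, and so shifts the energy by
$-\mu_bB_0=-2eB_0\int(Y/X)fg\,d\rho$. The radial equations imply
$4mfg=(f^2-g^2)/X-(f^2+g^2)'$, and an integration by parts gives
\begin{equation}
\frac{\mu_b}{\mu}=1-\int_0^\infty\frac Y{X^2}
\left[(X'-1)f^2+(X'+1)g^2\right]d\rho<1 . \label{dirac}
\end{equation}
On the cone, $X=\rho/p$. For $V=-Z/\rho$ with $Z<p/2$, the nodeless state of
finite potential energy has $f$ and $g$ proportional to $\rho^\gamma$ times the
same exponential, with $\gamma=(p^2/4-Z^2)^{1/2}$ and
$g^2/f^2=(p-2\gamma)/(p+2\gamma)$. Then
\begin{equation}
\frac{\mu_b}{\mu}=\frac{1+\sqrt{p^2-4Z^2}}{2}.
\end{equation}
The reduction that survives as $Z\to0$ is due to the spin connection, which the
scalar wave function $e^{-\beta\rho}$ does not include.

All these results belong to the geometric continuum model. They leave out the
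dispersion and band structure of a real solid, and the radiative correction
inside the cores. Equation (\ref{dirac}) treats the self-energy as a static
potential, so it omits the velocity-dependent self-interaction. Within the
model, the vacuum fluctuations around negative-curvature disclinations lower
the spin moment of the electron for every arrangement of the defects.

\end{document}
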